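\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
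\numberwithin{equation}{section}

\title[Attractors for micropolar convection in 3D]{The Rayleigh--B\'enard problem in 3D. Global attractors for all micropolar parameters and for wide layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{76F35, 76E15, 37L30, 35Q30, 35Q35}
\keywords{Rayleigh--B\'enard problem, micropolar fluid, eventual regularity, global attractor, aspect ratio}

\begin{document}

\begin{abstract}
We study Leray--Hopf solutions of the three-dimensional Rayleigh--B\'enard problem for a micropolar fluid in a periodic cell of unit height and base area $A$. Kalita and \L{}ukaszewicz obtained a regular global attractor assuming that the microrotation viscosity $K$ is at most a fixed multiple of the micropolar damping $L$ and that $\Pra\gtrsim \Ra\,D^{3/2}\sqrt A$, where $D=\max\{2,M/L\}$ and $M$ is the micropolar inertia. We prove that $\Pra\gtrsim\Ra\sqrt A$, with an absolute constant, is enough for all values of the micropolar parameters, and that the attractor exists for arbitrary $\Pra$ and $\Ra$ once $K$ is large. We also show that $\Pra\gtrsim \Ra\,D^{3/2}\sqrt{\log(2+A)}$ is enough for every $K$, which improves the known condition for the Newtonian fluid as well. For that fluid the order $\sqrt{\log A}$ is exactly what is needed to keep the local Reynolds number small for every prescribed temperature with values in $[0,1]$. The attractors have finite dimension and depend on $K$ upper semicontinuously in $H^1$.
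\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

This paper concerns the long time behavior of a three-dimensional layer of micropolar fluid heated from below. In Eringen's model \cite{Er,Lu} the fluid carries, besides the velocity $u$, a microrotation field $\gamma$ which describes the spin of its particles. With pressure $p$ and temperature $T$, the dimensionless Boussinesq system is
\begin{equation}\label{e:sys}
\begin{aligned}
&\tfrac1{\Pra}(u_t+u\cdot\nabla u)-(1+K)\Delta u+\nabla p=2K\rot\gamma+\Ra\,Te_3,\qquad \dv u=0,\\
&\tfrac M{\Pra}(\gamma_t+u\cdot\nabla\gamma)-L\Delta\gamma-G\nabla\dv\gamma+4K\gamma=2K\rot u,\\
&T_t+u\cdot\nabla T-\Delta T=0 .
\end{aligned}
\end{equation}
Here $\Pra,\Ra>0$ are the Prandtl and Rayleigh numbers, and $K,G\ge0$, $L,M>0$ are the micropolar parameters. The Newtonian fluid corresponds to $K=0$. The domain is $\Omega=(0,\ell_1)\times(0,\ell_2)\times(0,1)$, and all unknowns are periodic in $x_h=(x_1,x_2)$. On the plates $x_3=0$ and $x_3=1$ we require $u=\gamma=0$ and $\theta=0$, where $\theta=T-(1-x_3)$. We assume $\ell_1,\ell_2\ge1$ (see Remark \ref{r:narrow} for narrower cells) and put
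$$A=\ell_1\ell_2,\qquad D=\max\{2,M/L\}.$$
The $L^2$ and $H^1$ phase spaces for $(u,\gamma,\theta)$ are denoted by $X$ and $Z$.

For the Newtonian fluid, Wang \cite{W1,W2} discovered that weak solutions eventually become regular and have a global attractor if $\Pra/\Ra$ exceeds a constant depending on the domain. Kalita and \L{}ukaszewicz \cite{KL} treated \eqref{e:sys} under the hypothesis
\begin{equation}\label{e:KL}
L\ge\frac{16}{3\pi^2}K\qquad\text{and}\qquad \Pra\ge 2c_1\Ra\,D^{3/2}\sqrt A,
\end{equation}
where $c_1$ is the constant in the Agmon inequality. They constructed an invariant attractor $\cA^K$, compact in $Z$, and proved that $\dist_X(\cA^K,\cA^0)\to0$ as $K\to0$, where $\dist$ is the Hausdorff semidistance. We know of no later work that relaxes \eqref{e:KL}. Our main result is the following.

\begin{theorem}\label{t:main}
There is an absolute constant $c_0$ with the following property. Assume that
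\begin{equation}\label{e:H}
\Pra\ \ge\ c_0\,\Ra\,\min\left\{\frac{\sqrt A}{1+K\sqrt{\min\{M,1\}}}\,,\ D^{3/2}\sqrt{\log(2+A)}\right\}.
\end{equation}
\begin{itemize}
\item[(i)] All Leray--Hopf solutions of \eqref{e:sys} with data in a bounded subset of $X$ become strong after a common time and then stay in a ball of $Z$ that does not depend on this subset.
\item[(ii)] There is a smallest set $\cA^K$, compact in $Z$, that attracts bounded subsets of $X$ in the norm of $Z$. It is invariant, has finite fractal dimension in $Z$, and the solutions starting on it are unique and strong.
\item[(iii)] Fix all parameters except $K$. If \eqref{e:H} holds for $K=K_0$, and hence for all $K\ge K_0$, then $\dist_Z(\cA^{K'},\cA^K)\to0$ as $K'\to K$ in $[K_0,\infty)$. If $K_0=0$, then $\cA^0$ is the attractor of the Newtonian problem, supplemented by $\gamma=0$.
\end{itemize}
\end{theorem}

Condition \eqref{e:H} has three consequences. First, the Newtonian condition $\Pra\ge c_0\Ra\sqrt A$ is sufficient for \emph{all} $K,L,M,G$, so both the first inequality and the factor $D^{3/2}$ in \eqref{e:KL} can be deleted. Second, strong coupling helps: for \emph{arbitrary} $\Pra$ and $\Ra$ the attractor exists once $K$ is large, although large $K$ does not suppress convection (Remark \ref{r:onset}). Third, $\sqrt A$ in \eqref{e:KL} can be replaced by $\sqrt{\log(2+A)}$, again with no restriction on $K$. To our knowledge this is new also for the Newtonian fluid. We do not compute $c_0$, so these comparisons are up to an absolute factor.

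One would like $\Pra\ge c_0\Ra$ alone to be sufficient. We do not prove this, and we do not know whether $D^{3/2}$ can be removed from the second term in \eqref{e:H}. Proposition \ref{p:sharp} identifies an obstacle. In a wide square cell with $K=0$ and $g^2\log A$ small, where $g=\Ra/\Pra$, prescribed temperatures with values in $[0,1]$ drive flows with local Reynolds number at most of order $g+g^2\log A$, and the second term is attained. Thus the order $\sqrt{\log A}$ is optimal for making this number small by means of the maximum principle alone. This does not show that the logarithm is necessary for the existence of the attractor. Without any smallness one faces a large data regularity problem, and smooth forces are now known to be able to produce singularities in the Navier--Stokes equations (a construction of OpenAI; see \cite[Corollary 1.3]{LR}).

As in \cite{W2,KL}, the temperature enters the proof through the maximum principle. The enstrophy estimate that leads to \eqref{e:KL} is replaced by three arguments. For large $M$ or $K$ we combine the energy inequality with a regularity criterion that involves only the $L^4_tL^2_x$ norm of the microrotation. For small $M$ and $L$ we verify this criterion by comparison with a smoothed Newtonian flow with $\gamma=\frac12\rot u$. For wide layers we construct a flow, driven by the truncated temperature of the given solution, that is small in every unit cube, and show that the solution converges to it. Only global energy inequalities are needed.

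Several tools are classical: the relative energy method \cite{Se}, the iteration of Fujita and Kato \cite{FK}, divergence-free boundary correctors \cite{Ka2}, uniformly local norms \cite{Ka1}, and the Littlewood--Paley decomposition of products \cite{BCD}. The alignment of $\gamma$ with $\frac12\rot u$ was studied for decaying flows in \cite{Gu}. The large scale mean flow responsible for the logarithm is known in physics from \cite{SZ}, and the related failure of $L^\infty$ estimates for the Stokes system in a layer is due to von Below \cite{vB}. Two-dimensional micropolar convection is treated in \cite{Ta,KLL}, and heat transport at infinite Prandtl number in \cite{CKLM}. Miao and Yang \cite{MY} obtain global regularity for the non-diffusive Boussinesq system in $\R^3$ when $\Pra$ is large in terms of the initial data.

Section \ref{s:abs} contains an abstract result on attractors, and Section \ref{s:prelim} the scaling and the notions of solution. The estimates that are uniform in the micropolar parameters are proved in Section \ref{s:apriori}, and those for wide layers in Section \ref{s:wide}. Parts (i) and (ii) of Theorem \ref{t:main} are proved in Section \ref{s:attr}, and part (iii) in Section \ref{s:usc}.

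\section{Multivalued maps with eventual smoothing}\label{s:abs}

Let $Z\subset X$ be Hilbert spaces with compact embedding, and let $S(t)$, $t\ge0$, map points of $X$ to nonempty subsets of $X$. Following \cite{BV,KL}, a compact set $\cA\subset Z$ is the \emph{$(X,Z)$-global attractor} if $\dist_Z(S(t)\cB,\cA)\to0$ as $t\to\infty$ for every bounded $\cB\subset X$, and $\cA$ lies in every closed subset of $Z$ with this property. The next result is a standard use of the smoothing property; see \cite{MP} for the covering argument.

\begin{proposition}\label{p:abs}
Let $Y\subset Z$ be nonempty and compact in $X$. Assume that
\begin{itemize}
\item[(i)] on $Y$ the maps $S(t)$ form a single valued semigroup, with $S(t)Y\subset Y$;
\item[(ii)] for every bounded $\cB\subset X$ there is $t_0$ such that $S(t_0+t)\cB\subset S(t)Y$ for all $t\ge0$;
\item[(iii)] $\|S(t)y-S(t)\tilde y\|_Z\le C(t)\|y-\tilde y\|_X$ for $y,\tilde y\in Y$ and $t>0$.
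\end{itemize}
Then $\cA=\bigcap_{t>0}S(t)Y$ is the $(X,Z)$-global attractor, $S(t)\cA=\cA$ for $t\ge0$, and $\cA$ has finite fractal dimension in $Z$.
\end{proposition}

\begin{proof}
The sets $S(t)Y$, $t>0$, decrease and are compact in $Z$ by (iii). Hence $\cA$ is nonempty and compact and $\dist_Z(S(t)Y,\cA)\to0$. By (ii) it attracts bounded sets. Continuous maps commute with decreasing intersections of compact sets, so $\cA$ is invariant, and therefore lies in every closed attracting set.

Cover the ball of radius $C(1)$ in $Z$ by $N$ balls of radius $1/4$ in $X$. By (iii), $S(1)$ maps a subset of $\cA$ of $X$-diameter at most $r$ onto a union of $N$ sets of $X$-diameter at most $r/2$. By invariance, $\cA$ is a union of $N^j$ sets of $X$-diameter $O(2^{-j})$. One more application of $S(1)$ gives the same in $Z$.
\end{proof}

\section{Problem formulation, scaling and preliminaries}\label{s:prelim}

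\noindent\textbf{Notation.} The letters $C,c$ denote positive absolute constants. Constants $C_*$ may depend on all parameters of the problem but not on the solution, and they stay bounded when $K$ varies in a bounded set. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the scalar product. Let $H^1_0$ be the space of horizontally periodic $H^1$ functions vanishing on the plates, $V$ the space of divergence-free fields in $(H^1_0)^3$, normed by $\|\nabla\varphi\|$, and $H$ its closure in $L^2$. Let $P$ be the Leray projection and $B=-P\Delta$ the Stokes operator. We have
\begin{equation}\label{e:sob}
\pi\|f\|\le\|\nabla f\|,\quad \|f\|_6\le C\|\nabla f\|\quad (f\in H^1_0),\qquad
\|\varphi\|_{H^2}\le C\|B\varphi\|\quad(\varphi\in V\cap H^2),
\end{equation}
and $\|\rot\varphi\|=\|\nabla\varphi\|$ on $V$. The constants do not depend on $\ell_1,\ell_2\ge1$. To see this, sum over unit cubes $Q$ the Sobolev inequality and the local Stokes estimate $\|\varphi\|_{H^2(Q)}\le C(\|B\varphi\|_{L^2(Q')}+\|\varphi\|_{H^1(Q')})$, where $Q'$ is a horizontal enlargement of $Q$; cf.\ \cite[Chapter IV]{Ga}.

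\medskip
\noindent\textbf{Scaling.} Put
$$\epsilon=\frac1{\Pra},\qquad g=\frac{\Ra}{\Pra},\qquad \delta=g\sqrt A,\qquad \nu=1+K,\qquad \kappa=\frac K{1+K}.$$
We use $t/\epsilon$ as the new time, again called $t$, and the unknowns $v=\epsilon u$, $\omega=\epsilon\gamma$. In these units the size of $v$ is the Reynolds number. Velocities and microrotations are combined into fields with six components, always according to the pattern
$$U=(v,\sqrt M\omega),\qquad W=(w,\sqrt M\zeta),\qquad E=(z,\sqrt M\eta),\qquad \Xi=(\varphi,\sqrt M\xi).$$
Let $\cH=H\times(L^2)^3$, $\cV=V\times(H^1_0)^3$, $X=\cH\times L^2$, $Z=\cV\times H_0^1$, and
$$a(U,\Xi)=(\nabla v,\nabla\varphi)+K(\rot v-2\omega,\rot\varphi-2\xi)+L(\nabla\omega,\nabla\xi)+G(\dv\omega,\dv\xi).$$
Then \eqref{e:sys} becomes
\begin{align}
&(U_t+v\cdot\nabla U,\Xi)+a(U,\Xi)=g(T,\varphi_3)\qquad\text{for all }\Xi\in\cV,\label{e:U}\\
&\theta_t+v\cdot\nabla\theta-\epsilon\Delta\theta=v_3.\label{e:theta}
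\end{align}
The quadratic form $a(U)=a(U,U)$ satisfies
\begin{equation}\label{e:coer}
a(U)\ge\|\nabla v\|^2+L\|\nabla\omega\|^2\ge D^{-1}\|\nabla U\|^2,\qquad a(U)\ge4\kappa\|\omega\|^2 .
\end{equation}
The last bound follows from $2\|\omega\|\le\|\nabla v\|+\|\rot v-2\omega\|$ and the Cauchy--Schwarz inequality. Let $\cL$ be the self-adjoint operator in $\cH$ defined by $a$. Regularity for the Stokes and Lam\'e systems gives $\|U\|_{H^2}\le C_*\|\cL U\|$.

\medskip
\noindent\textbf{Weak solutions.} Let $T^\flat=\min\{1,\max\{0,T\}\}$.

\begin{definition}\label{d:LH}
A \emph{Leray--Hopf solution} is a weak solution $\Psi=(U,\theta)\in C_w([0,\infty);X)\cap L^2_{loc}([0,\infty);Z)$ of \eqref{e:U}--\eqref{e:theta} such that
\begin{equation}\label{e:max}
\|(T-T^\flat)(t)\|\le e^{-\pi^2\epsilon t}\|(T-T^\flat)(0)\|\qquad\text{for a.e. }t>0,
\end{equation}
and
\begin{align}
&\frac12\ddt\|v\|^2+\nu\|\nabla v\|^2\le2K(\omega,\rot v)+g(T,v_3),\label{e:env}\\
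&\frac12\ddt\|U\|^2+a(U)\le g(T,v_3),\qquad \frac12\ddt\|\theta\|^2+\epsilon\|\nabla\theta\|^2\le(v_3,\theta).\label{e:enU}
\end{align}
These inequalities are meant in integrated form on $[s,t]$, for $s=0$ and almost every $s>0$ (the \emph{good times}), and for all $t>s$.
\end{definition}

The weak solutions of \cite{KL} exist for all data in $X$ and are Leray--Hopf solutions \cite[Lemmas 3.4, 3.6 and 4.1]{KL}. Differential inequalities for weak solutions are always understood as in Definition \ref{d:LH}. The Gronwall lemma remains valid for them \cite[Lemma 7.2]{Ba}.

We say that a statement holds \emph{for large $t$} if for every bounded $\cB\subset X$ there is a time after which it holds for all Leray--Hopf solutions starting in $\cB$. This time may depend on all parameters. From \eqref{e:max}, \eqref{e:enU} and \eqref{e:coer} we get, for large $t$,
\begin{equation}\label{e:basic}
\|T\|\le2\sqrt A,\qquad \ddt\|U\|^2+a(U)\le\delta^2,\qquad \|\Psi(t)\|_X^2+\int_t^{t+1}\|\Psi\|_Z^2\le C_* .
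\end{equation}

\begin{lemma}\label{l:rel}
Let $(U,\theta)$ be a Leray--Hopf solution and let $W\in C(I;\cV)\cap H^1(I;\cH)$ on a compact interval $I$. Then $E=U-W$ satisfies on $I$
\begin{equation}\label{e:rel}
\frac12\ddt\|E\|^2+a(E)\le g(T,z_3)-(W_t+v\cdot\nabla W,E)-a(W,E).
\end{equation}
\end{lemma}

\begin{proof}
Since $U_t\in L^{4/3}(I;\cV')$, we may test \eqref{e:U} with $W$. As $(v\cdot\nabla U,W)=-(v\cdot\nabla W,E)$,
$$\ddt(U,W)=(U,W_t)-a(U,W)+(v\cdot\nabla W,E)+g(T,w_3).$$
Subtract this from the first inequality in \eqref{e:enU} and add $\frac12\ddt\|W\|^2=(W,W_t)$.
\end{proof}

\noindent\textbf{Strong solutions and eventual regularity.} A solution is \emph{strong} if, locally in time, it belongs to $C(Z)\cap L^2(H^2)\cap H^1(X)$. Test the equations with $\cL U$ and $-\Delta\theta$, and bound $\|v\cdot\nabla f\|$ either by $C\|\nabla v\|\|\nabla f\|^{1/2}\|f\|_{H^2}^{1/2}$ or by $C\|v\|_4\|\nabla f\|^{1/4}\|f\|_{H^2}^{3/4}$. With $b(v)=\min\{\|\nabla v\|^4,\|v\|_4^8\}$ this gives
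\begin{align}
\ddt a(U)+\|\cL U\|^2&\le C_*\big(\|T\|^2+b(v)\,a(U)\big),\label{e:ensU}\\
\ddt\|\nabla\theta\|^2+\epsilon\|\Delta\theta\|^2&\le C_*\big(\|v\|^2+b(v)\|\nabla\theta\|^2\big).\label{e:enst}
\end{align}
By the Galerkin method, every datum in $Z$ therefore has a local strong solution, which continues as long as its norm in $Z$ stays bounded. The same holds for \eqref{e:U} alone, with $T$ replaced by a given bounded function. If $s$ is a good time of a Leray--Hopf solution and $\Psi(s)\in Z$, then $\Psi$ coincides with the strong solution starting from $\Psi(s)$ while the latter exists. This weak-strong uniqueness follows from \eqref{e:rel}, its analogue for $\theta$, and the Gronwall lemma, as in \cite[Lemma 3.9]{KL}.

We call the problem \emph{eventually regular} if, for large $t$, Leray--Hopf solutions are strong and $\|\Psi(t)\|_Z\le C_*$.

\begin{lemma}\label{l:crit}
Each of the following conditions implies eventual regularity.
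\begin{itemize}
\item[(a)] $\int_t^{t+1}\|\nabla v\|^4\le C_*$ for large $t$.
\item[(b)] There is a constant $R_*$ of type $C_*$ such that, for each $\tau\in(0,1]$, $\int_t^{t+\tau}a(U)\le R_*\tau$ for large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a) and let $t$ be large. By \eqref{e:basic} there is a good time $s\in(t-1,t)$ with $\|\Psi(s)\|_Z\le C_*$. The strong solution starting there equals $\Psi$. By \eqref{e:ensU}, \eqref{e:enst} and the Gronwall lemma it is bounded in $Z$ by $C_*$ up to time $s+2$, and so exists up to that time.

Assume (b). For large times \eqref{e:ensU} gives $\ddt a(U)\le C_*(1+a(U)^3)$ wherever the solution is strong. Hence there is $\tau$ such that $a(U(s))\le R_*$ at a large good time $s$ implies $a(U)\le R_*+1$ on $[s,s+\tau]$; by \eqref{e:enst} the strong solution does exist on this interval. By (b), every late interval of length $\tau$ contains such an $s$. Thus (a) holds.
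\end{proof}

\section{A priori estimates uniform in the micropolar parameters}\label{s:apriori}

\subsection{A criterion in terms of the microrotation.} We first read the momentum equation as a Navier--Stokes equation with viscosity $\nu$ and a force in $V'$.

\begin{lemma}\label{l:micro}
There is an absolute $\delta_0>0$ such that the problem is eventually regular if $\delta\le\delta_0\nu^2$ and
\begin{equation}\label{e:micro}
\kappa^4\int_t^{t+1/\nu}\|\omega\|^4\le\delta_0^4\,\nu^3\qquad\text{for large }t .
\end{equation}
\end{lemma}

\begin{proof}
The field $\tilde v(t)=\nu^{-1}v(t/\nu)$ solves the Navier--Stokes equations with unit viscosity and force $F(t)=\nu^{-2}(2K\rot\omega+gTe_3)(t/\nu)$. Since $K=\kappa\nu$, the hypotheses give $\int_t^{t+1}\|F\|_{V'}^4\le C\delta_0^4$ for large $t$. By \eqref{e:env}, $\ddt\|\tilde v\|^2+\|\nabla\tilde v\|^2\le\|F\|_{V'}^2$. So for large $t$ we have $\int_{t-1}^t\|\nabla\tilde v\|^2\le C\delta_0^2$, and there is a good time $s\in(t-1,t)$ of $\tilde v$ with $\|\nabla\tilde v(s)\|\le C\delta_0$.

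On $I=(s,s+2)$ consider the equation $y=y_0-\mathcal Q(y,y)$, where
$$y_0(r)=e^{-(r-s)B}\tilde v(s)+\int_s^re^{-(r-r')B}F\,dr',\qquad \mathcal Q(y,\tilde y)(r)=\int_s^re^{-(r-r')B}P(y\cdot\nabla\tilde y)\,dr'.$$
By de Simon's theorem \cite{dS}, for a nonnegative self-adjoint $B$ the map $f\mapsto\int_0^rBe^{-(r-r')B}f\,dr'$ is bounded on $L^4(0,\infty;H)$ with an absolute constant. Hence $\|y_0\|_{L^4(I;V)}\le C\delta_0$. By \eqref{e:sob},
$$|(y\cdot\nabla\tilde y,\varphi)|\le C\|\nabla y\|\|\nabla\tilde y\|\|\varphi\|^{1/2}\|\nabla\varphi\|^{1/2},$$
so $\|\nabla e^{-rB}P(y\cdot\nabla\tilde y)\|\le Cr^{-3/4}\|\nabla y\|\|\nabla\tilde y\|$ by duality. Convolution with $r^{-3/4}$ maps $L^2$ to $L^4$ by the Hardy--Littlewood--Sobolev inequality. Thus $\mathcal Q$ is bounded on $L^4(I;V)$ with an absolute constant. For small $\delta_0$ the contraction principle gives a solution with $\|y\|_{L^4(I;V)}\le C\delta_0$.

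This solution lies in the Serrin class $L^4(I;L^6)$, and $y_t\in L^2(I;V')$. As $\tilde v$ satisfies the energy inequality from time $s$, weak-strong uniqueness \cite{Se} gives $\tilde v=y$ on $I$. Scaling back, $\int_t^{t+1}\|\nabla v\|^4\le C\nu^4$ for large $t$, and Lemma \ref{l:crit}(a) applies.
\end{proof}

\subsection{Large inertia or strong coupling.} Here the energy inequality is enough.

\begin{lemma}\label{l:large}
There is an absolute $\delta_1>0$ such that the problem is eventually regular if $\delta(1+\kappa/\sqrt M)\le\delta_1\nu$.
\end{lemma}

\begin{proof}
If $K=0$, then \eqref{e:micro} is trivial. If $K>0$, then $\|U\|^2\le(1+M/\kappa)a(U)$ by \eqref{e:coer}, so \eqref{e:basic} gives $M\|\omega\|^2\le2(1+M/\kappa)\delta^2$ for large $t$. Therefore
$$\kappa^2\|\omega\|^2\le2(\kappa^2/M+\kappa)\delta^2\le2\delta_1^2\nu^2 ,$$
and Lemma \ref{l:micro} applies with $\delta_1=\delta_0/2$.
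\end{proof}

\begin{remark}\label{r:onset}
The linearization at the conduction state is self-adjoint, with quadratic form $a(U)+g\epsilon\|\nabla\theta\|^2-2g(\theta,v_3)$. Take a smooth $v\in V$ vanishing near the plates, with $v_3\not\equiv0$, and let $\omega=\frac12\rot v$. Then $a(U)$ does not depend on $K$. Taking for $\theta$ a suitable multiple of $v_3$, we see that the conduction state is linearly unstable above a Rayleigh number independent of $K$.
\end{remark}

\subsection{Small inertia and small damping.} If $L\le M\le\kappa$, we compare the fluid with a Newtonian one at scales above $\sqrt{M/\kappa}$. The comparison flow has to vanish near the plates, so that its vorticity is an admissible microrotation.

\begin{lemma}\label{l:J}
For $0<d\le1$ there is a linear operator $J$, bounded from $H$ to $V\cap H^m$ for every $m$, such that $J\varphi$ vanishes near the plates and
\begin{align}
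d\|\nabla J\varphi\|+d^{-1}\|\varphi-J\varphi\|_{V'}&\le C\|\varphi\|,&&\varphi\in H,\label{e:J1}\\
\|\nabla J\varphi\|+d^{3/2}\|\nabla^2J\varphi\|_3&\le C\|\nabla\varphi\|,&&\varphi\in V,\label{e:J2}\\
\|\nabla(\varphi-J\varphi)\|+d\|\nabla^2J\varphi\|&\le Cd^{1/2}\|\varphi\|_{H^2},&&\varphi\in V\cap H^2.\label{e:J3}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi(x_3)$ equal $1$ on $[0,d/4]$ and $0$ on $[d/2,1]$, with $|\chi^{(j)}|\le Cd^{-j}$ for $j\le3$. Put $I\varphi=\int_0^{x_3}(\varphi_1,\varphi_2,0)\,dx_3$. Since $\dv I\varphi=-\varphi_3$, the field $\chi\varphi+\chi'I\varphi$ is divergence-free. Let $\varphi^b$ be the sum of this field and its analogue at the top plate, and let $\psi=\varphi-\varphi^b$. Then $\psi$ vanishes within distance $d/4$ of the plates. Define $J\varphi=\varrho*\psi$, where $\varrho$ is an even mollifier of radius $d/8$ and $\psi$ is extended by zero.

In the strip $\Sigma=\{x_3<d/2\}$, one-dimensional inequalities give
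$$\|I\varphi\|_{L^2(\Sigma)}\le d\|\varphi\|_{L^2(\Sigma)},\qquad \|\varphi\|_{L^2(\Sigma)}\le d\|\nabla\varphi\|_{L^2(\Sigma)},\qquad \|\nabla\varphi\|_{L^2(\Sigma)}\le Cd^{1/2}\|\varphi\|_{H^2},$$
for $\varphi$ in $H$, $V$ and $V\cap H^2$, respectively. The operator $I$ commutes with horizontal derivatives, so the Leibniz rule yields
$$\|\varphi^b\|\le C\|\varphi\|,\qquad \|\nabla\varphi^b\|\le C\|\nabla\varphi\|,\qquad \|\nabla\varphi^b\|+d\|\nabla^2\varphi^b\|\le Cd^{1/2}\|\varphi\|_{H^2}.$$
For $z\in V$ we have $(\varphi-J\varphi,z)=(\varphi^b,z)+(\psi,z-\varrho*z)$, and both terms are at most $Cd\|\varphi\|\|\nabla z\|$. Together with $\|\nabla\varrho\|_{L^1}\le C/d$ this gives \eqref{e:J1}. Young's inequality and $\|\nabla\varrho\|_{L^{6/5}}\le Cd^{-3/2}$ give \eqref{e:J2}. Finally, \eqref{e:J3} follows from $\|\nabla(\psi-\varrho*\psi)\|\le Cd\|\nabla^2\psi\|$.
\end{proof}

\begin{lemma}\label{l:small}
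There is an absolute $\delta_2>0$ such that the problem is eventually regular if $L\le M\le\kappa$ and $\delta\le\delta_2$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The comparison flow.} Given a Leray--Hopf solution, let $y$ be the strong solution of
$$y_t+By+P(y\cdot\nabla y)=gP(T^\flat e_3),\qquad y(0)=0 .$$
The force has norm at most $\delta$, and $\|y\cdot\nabla y\|\le C\|\nabla y\|\|By\|$ by \eqref{e:sob}. Hence
$$\ddt\|\nabla y\|^2+\|By\|^2\le2\delta^2+C\|\nabla y\|^2\|By\|^2 .$$
For small $\delta_2$ a continuity argument shows that $y$ is global and that, for all $t\ge0$,
\begin{equation}\label{e:y}
\|\nabla y(t)\|\le C\delta,\qquad \int_t^{t+1}q^2\le C\delta^2,\qquad\text{where } q=\|y\|_{H^2}+\|y_t\| .
\end{equation}
Take $d=\sqrt{M/\kappa}\le1$ in Lemma \ref{l:J} and put $w=Jy$, $\zeta=\frac12\rot w$, $e=y-w$, $E=U-W$.

\textbf{Step 2.} \emph{Relative energy.} The terms with $K$ and $G$ in $a(W,E)$ vanish. By the equation for $y$, the right-hand side of \eqref{e:rel} equals
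\begin{align*}
&g(T-T^\flat,z_3)+(e_t,z)+(\nabla e,\nabla z)+(e\cdot\nabla y+w\cdot\nabla e-z\cdot\nabla w,z)\\
&\qquad-L(\nabla\zeta,\nabla\eta)-M(\zeta_t,\eta)-M((w+z)\cdot\nabla\zeta,\eta).
\end{align*}
Write $\alpha=a(E)^{1/2}$. Since $L\le M=\kappa d^2$ and $\kappa\le1$, \eqref{e:coer} gives
$$\|\nabla z\|\le\alpha,\qquad L\|\nabla\eta\|\le d\alpha,\qquad M\|\eta\|\le d^2\alpha .$$
By \eqref{e:J1}--\eqref{e:y},
\begin{align*}
|(e_t,z)|+M|(\zeta_t,\eta)|&\le Cd\,q\alpha,\\
|(\nabla e,\nabla z)|+L|(\nabla\zeta,\nabla\eta)|&\le Cd^{1/2}q\alpha,\\
|(e\cdot\nabla y+w\cdot\nabla e-z\cdot\nabla w,z)|&\le C\delta(d^{1/2}q+\alpha)\alpha,\\
M|((w+z)\cdot\nabla\zeta,\eta)|\le d^2\|w+z\|_6\|\nabla\zeta\|_3\,\alpha&\le C\delta d^{1/2}(q+\alpha)\alpha .
\end{align*}
For small $\delta_2$ we conclude that
$$\ddt\|E\|^2+a(E)\le Cd\,q^2+Cg^2\|T-T^\flat\|^2 .$$
Moreover $\|E\|^2\le a(E)$, because $M\le\kappa$. By \eqref{e:max} and \eqref{e:y}, for large $t$,
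\begin{equation}\label{e:close}
\|E(t)\|^2+\int_t^{t+1}a(E)\le Cd\,\delta^2 .
\end{equation}

\textbf{Step 3.} \emph{Verification of the criterion.} We have both $\kappa\|\eta\|^2\le d^{-2}\|E\|^2$ and $\kappa\|\eta\|^2\le a(E)$. Multiplying these bounds and using \eqref{e:close}, we find that the powers of $d$ cancel:
$$\kappa^2\int_t^{t+1}\|\eta\|^4\le d^{-2}(Cd\,\delta^2)^2=C\delta^4 .$$
Since $\omega=\zeta+\eta$ and $\|\zeta\|\le C\delta$, Lemma \ref{l:micro} applies for small $\delta_2$.
\end{proof}

\section{A priori estimates in wide layers}\label{s:wide}

For horizontally periodic $F$ we use the uniformly local norms
$$[F]_p=\sup_{y\in\R^2}\|F\|_{L^p(Q_y)},\qquad Q_y=\big(y+(0,1)^2\big)\times(0,1).$$
By Fubini's theorem,
\begin{equation}\label{e:avg}
\|F\|_p^p=\int_{(0,\ell_1)\times(0,\ell_2)}\|F\|^p_{L^p(Q_y)}\,dy .
\end{equation}
Let $n$ be the least positive integer with $2^n\ge A$, so that $n\le C\log(2+A)$. Fix a smooth radial function $\chi$ on $\R^2$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $P_0,\dots,P_n$ be the horizontal Fourier multipliers with symbols
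$$p_0=1-\chi(2k),\qquad p_j=\chi(2^jk)-\chi(2^{j+1}k)\quad(0<j<n),\qquad p_n=\chi(2^nk).$$
Their sum is the identity, and
\begin{equation}\label{e:supp}
p_j(k)=0\ \text{ if } j<n \text{ and } |k|\le2^{-j-1},\qquad p_j(k)=0\ \text{ if } j>0\text{ and } |k|\ge2^{1-j}.
\end{equation}
Nonzero frequencies of periodic functions satisfy $|k|\ge2\pi/A$, so $P_n$ is the horizontal average.

\subsection{The linear problem.} For $k\in\R^2$ let $\nabla_k=(ik_1,ik_2,\partial_3)$ and $\underline k=\min\{1,|k|\}$. Let $\cV_k$ consist of all $U\in H^1_0(0,1;\mathbb C^6)$ with $\nabla_k\cdot v=0$, and let $a_k$ be the Hermitian form obtained from $a$ by replacing $\nabla$ with $\nabla_k$. Until the end of the proof of Lemma \ref{l:symbol}, norms and scalar products are those of $L^2(0,1)$.

Let $\lambda$ lie on the contour $\mathcal C=\{-1/D+re^{\pm3\pi i/4}:r\ge0\}$. Since $a_k(U)\ge\pi^2D^{-1}\|U\|^2$,
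\begin{equation}\label{e:sector}
\big|\lambda\|U\|^2+a_k(U)\big|\ge c\big(|\lambda|\|U\|^2+a_k(U)\big).
\end{equation}
So for $f\in H^{-1}(0,1;\mathbb C^6)$ there is a unique $U\in\cV_k$ with
\begin{equation}\label{e:res}
\lambda(U,\Xi)+a_k(U,\Xi)=\langle f,\Xi\rangle\qquad\text{for all }\Xi\in\cV_k .
\end{equation}
We need three kinds of right-hand sides, built from $F\in L^2(0,1)$, and we attach to each a weight $\Gamma(k)$:
\begin{equation}\label{e:inputs}
f=\partial_3F,\ \ \Gamma=D^{1/2};\qquad f=ik_lF\ (l=1,2),\ \ \Gamma=D^{1/2}\underline k;\qquad f=(Fe_3,0),\ \ \Gamma=\underline k .
\end{equation}
In the last case $F$ is scalar. Let $m(k)$ be the operator $F\mapsto(|\lambda|^{1/2}U,D^{-1/2}\nabla_kU)$ between $L^2(0,1)$ spaces. The point of the next lemma is that $C$ is independent of $K,L,M,G$ and $\lambda$.

\begin{lemma}\label{l:symbol}
For $k\ne0$ and $|\alpha|\le3$ we have $\|\partial_k^\alpha m(k)\|\le C\,\Gamma(k)\,\underline k^{-|\alpha|}$. Also $\|m(0)\|\le C\Gamma(0)$.
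\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{The case $\alpha=0$.} For $\Xi\in\cV_k$, the Poincar\'e inequality and $\nabla_k\cdot\varphi=0$ give
\begin{equation}\label{e:gain}
|k|\|\Xi\|\le\underline k\,\|\nabla_k\Xi\|,\qquad \|\varphi_3\|\le\|\partial_3\varphi_3\|\le|k|\|\varphi\|\le\underline k\,\|\nabla_k\varphi\|.
\end{equation}
Hence $|\langle f,\Xi\rangle|\le\Gamma(k)\|F\|a_k(\Xi)^{1/2}$ in all three cases, and \eqref{e:sector} gives the claim for $\alpha=0$.

The problem is covariant under rotations about the vertical axis. Derivatives of order $j$ of the rotation taking $e_1$ to $k/|k|$ are $O(|k|^{-j})$. So it suffices to bound derivatives in $\rho$ for $k=(\rho,0)$, $\rho>0$. Fix $\rho_0>0$. By the Cauchy estimates, it is enough to extend $m$ holomorphically to the disc $|\rho-\rho_0|\le c_2\min\{1,\rho_0\}$, with the bound $C\Gamma(\rho_0)$, for a small absolute $c_2$.

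\textbf{Step 2.} \emph{A change of unknowns.} For complex $\rho$ put $\nabla_\rho=(i\rho,0,\partial_3)$,
$$r=\nabla_\rho\times v-2\omega=(-\partial_3v_2-2\omega_1,\ \partial_3v_1-i\rho v_3-2\omega_2,\ i\rho v_2-2\omega_3),$$
$$\mathcal D_\rho U=\big(|\lambda|^{1/2}U,\ \nabla_\rho v,\ \sqrt K\,r,\ \sqrt L\,\nabla_\rho\omega,\ \sqrt G\,\nabla_\rho\cdot\omega\big).$$
For $U\in\cV_{\rho_0}$ we have $\|\nabla_{\rho_0}v\|=\|r+2\omega\|$, with $r$ taken at $\rho_0$. Therefore
\begin{equation}\label{e:extra}
\min\{K,L+|\lambda|M\}\,\|\nabla_{\rho_0}v\|^2\le2K\|r\|^2+8(L+|\lambda|M)\|\omega\|^2\le8\|\mathcal D_{\rho_0}U\|^2 .
\end{equation}
Let $\sigma=1$ if $K\ge L+|\lambda|M$, and $\sigma=0$ otherwise. Put $s=\rho/\rho_0$ and $h=i(s^2-1)\rho_0v_3$, and let $\Phi_\rho$ be the linear map
$$v\mapsto(v_1,v_2,sv_3),\qquad \omega\mapsto(\omega_1,\ \omega_2-\tfrac\sigma2h,\ s\omega_3).$$
When $(U,\rho_0)$ is replaced by $(\Phi_\rho U,\rho)$, the divergences of $v$ and $\omega$ are multiplied by $s$, and $r$ becomes $(r_1,\ r_2-(1-\sigma)h,\ sr_3)$. In particular $\Phi_\rho$ maps $\cV_{\rho_0}$ onto $\cV_\rho$ for real $\rho$ in the disc.

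On the disc, $|s-1|\le c_2$, $|\rho-\rho_0|\le c_2$ and $\|h\|+\|\nabla_\rho h\|\le Cc_2\|\nabla_{\rho_0}v\|$. Let $\cT_\rho=\mathcal D_\rho\Phi_\rho$, so that $\cT_{\rho_0}=\mathcal D_{\rho_0}$. The terms of $(\cT_\rho-\cT_{\rho_0})U$ that do not contain $h$ are at most $Cc_2\|\cT_{\rho_0}U\|$, by the Poincar\'e inequality. Those that contain $h$ are at most
$$\sigma\big(\sqrt{|\lambda|M}\,\|h\|+\sqrt L\,\|\nabla_\rho h\|\big)+(1-\sigma)\sqrt K\,\|h\| .$$
By the choice of $\sigma$ and \eqref{e:extra}, they obey the same bound. Thus
\begin{equation}\label{e:pert}
\|(\cT_\rho-\cT_{\rho_0})U\|\le Cc_2\|\cT_{\rho_0}U\|,\qquad U\in\cV_{\rho_0}.
\end{equation}

\textbf{Step 3.} \emph{Holomorphic extension.} Let $\Theta$ multiply the first block of $\mathcal D_\rho U$ by $\lambda/|\lambda|$ and leave the others unchanged. We look for $U_\rho\in\cV_{\rho_0}$ with
$$(\Theta\cT_\rho U_\rho,\cT_{\bar\rho}\Xi)=\langle f,\Phi_{\bar\rho}\Xi\rangle\qquad\text{for all }\Xi\in\cV_{\rho_0},$$
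where $f$ is given by \eqref{e:inputs} with $k=(\rho,0)$. The form on the left and the functional on the right are polynomials in $\rho$. By \eqref{e:sector} and \eqref{e:pert}, for small $c_2$ the form is bounded and coercive in the norm $\|\cT_{\rho_0}\cdot\|$, with absolute constants. The functional is at most $C\Gamma(\rho_0)\|F\|\|\cT_{\rho_0}\Xi\|$. For the first two kinds of $f$ this follows from \eqref{e:pert} and $\|\nabla_{\bar\rho}\Phi_{\bar\rho}\Xi\|\le D^{1/2}\|\cT_{\bar\rho}\Xi\|$, since the first inequality in \eqref{e:gain} also holds for complex $\rho$. For the third it follows from \eqref{e:gain} at $\rho_0$, since $\Phi_{\bar\rho}$ multiplies $\varphi_3$ by $\bar s$.

So $U_\rho$ is holomorphic and $\|\mathcal D_\rho\Phi_\rho U_\rho\|\le C\Gamma(\rho_0)\|F\|$. For real $\rho$ the field $\Phi_\rho U_\rho$ solves \eqref{e:res}. As $|\lambda|\|U\|^2+D^{-1}\|\nabla_\rho U\|^2\le\|\mathcal D_\rho U\|^2$, this is the required extension.
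\end{proof}

Put $\beta(t)=(t/D)^{-7/8}e^{-t/D}$, so that $\int_0^\infty\beta=CD$. Below, $e^{-t\cL}$ acts on elements of $\cV'$.

\begin{lemma}\label{l:semi}
For $t>0$, $0\le j\le n$, $F\in L^2(\Omega)^6$ and $\vartheta\in L^2(\Omega)$,
\begin{align*}
[P_je^{-t\cL}\partial_3F]_4&\le C\beta(t)[F]_2,\\
[P_je^{-t\cL}\partial_lF]_4&\le C2^{-j}\beta(t)[F]_2\qquad(l=1,2),\\
[P_je^{-t\cL}(\vartheta e_3,0)]_4&\le C2^{-j}D^{-1/2}\beta(t)[\vartheta]_2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be the value of $\Gamma$ at $|k|=2^{-j}$. We claim that the multiplier $p_jm$ has norm at most $C\Gamma_j$ with respect to $[\,\cdot\,]_2$. For $j=n$ only $k=0$ occurs, and the claim follows from Lemma \ref{l:symbol} and \eqref{e:avg}. For $0<j<n$, Lemma \ref{l:symbol} and integration by parts bound the operator valued kernel of $p_jm$ by $C\Gamma_j2^{-2j}(1+2^{-j}|x_h|)^{-3}$, whose integral is $C\Gamma_j$.

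For $j=0$, the symbol and its adjoint have two derivatives bounded by $C\Gamma_0$. They are therefore pointwise multipliers of $H^2(\R^2;L^2(0,1))$ and, by duality, of $H^{-2}(\R^2;L^2(0,1))$. By the Plancherel theorem, $p_0m$ is bounded in each of the norms
$$\|(1+|x_h-y|^2)^{-1}F\|_{L^2(\R^2\times(0,1))},\qquad y\in\R^2.$$
Their supremum is equivalent to $[F]_2$, and the claim is proved.

A field vanishing on the plates satisfies $[U]_4\le C[U]_2^{1/4}[\nabla U]_2^{3/4}$. Hence, for each of the three right-hand sides $f$ (with $F=\vartheta$ in the third case),
$$[P_j(\lambda+\cL)^{-1}f]_4\le C|\lambda|^{-1/8}D^{3/8}\Gamma_j[F]_2 .$$
Insert this in $e^{-t\cL}=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda t}(\lambda+\cL)^{-1}d\lambda$ and use $\int_{\mathcal C}|e^{\lambda t}||\lambda|^{-1/8}|d\lambda|\le Ct^{-7/8}e^{-t/D}$.
\end{proof}

\subsection{The nonlinear term.} Put $\mu_j=2^{-j}+n^{-1/2}$. For $W\in C([0,\tau];\cV)$ let
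$$\|W\|_*=\sup_{t\le\tau}\ \max_{0\le j\le n}\ \mu_j^{-1}[P_jW(t)]_4,\qquad
\cN(W,\widetilde W)(t)=\int_0^te^{-(t-s)\cL}\sum_{l=1}^3\partial_l(w_l\widetilde W)\,ds .$$
Since $\sum_j\mu_j\le4\sqrt n$,
\begin{equation}\label{e:star}
[W(t)]_4\le4\sqrt n\,\|W\|_* .
\end{equation}

\begin{lemma}\label{l:bil}
We have $\|\cN(W,\widetilde W)\|_*\le CD\sqrt n\,\|W\|_*\|\widetilde W\|_*$.
\end{lemma}

\begin{proof}
Let both norms on the right be $1$ and fix $j$. Write $w_l\widetilde W=\sum_{i,i'}P_iw_l\,P_{i'}\widetilde W$. Since $P_j$ commutes with the semigroup, we may discard any terms annihilated by $P_j$. We call the remaining sum $F_l$.

Let $l=1,2$. By \eqref{e:supp} we may discard the terms with $i,i'\ge j+3$. Then
$$[F_l]_2\le2\sum_{i\le j+2}\mu_i\sum_{i'}\mu_{i'}\le C(\sqrt n+j),\qquad\text{so}\qquad 2^{-j}[F_l]_2\le C(2^{-j}\sqrt n+1).$$

Let $l=3$. From $w_3=-\int_0^{x_3}(\partial_1w_1+\partial_2w_2)\,dx_3$, the Bernstein inequality and $\mu_i\le2$, we get $[P_iw_3]_4\le C2^{-i}$ for $i\ge1$; for $i=0$ this is trivial. If $i\le j-3$ and $i'\ge i+3$, the frequencies of the product satisfy $|k|\ge2^{-i-2}\ge2^{1-j}$, and we discard it. Every other term has $i\ge j-2$ or $i'\le i+2$. Hence
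$$[F_3]_2\le C\sum_{i\ge j-2}2^{-i}\sqrt n+C\sum_{i\ge0}2^{-i}(i+3)\le C(2^{-j}\sqrt n+1).$$
As $2^{-j}\sqrt n+1=\sqrt n\,\mu_j$, Lemma \ref{l:semi} finishes the proof.
\end{proof}

\begin{lemma}\label{l:ref}
Let $gD^{3/2}\sqrt n$ be smaller than a suitable absolute constant, and let $\vartheta(x,t)$ be measurable with values in $[0,1]$. Then equation \eqref{e:U}, with $\vartheta$ in place of $T$ and with zero initial datum, has a global strong solution $W$, and
$$\|W\|_*\le CD^{1/2}g,\qquad \sup_{t\ge0}a(W(t))\le C_* .$$
\end{lemma}

\begin{proof}
The local strong solution satisfies
\begin{equation}\label{e:duh}
W=W^1-\cN(W,W),\qquad W^1(t)=g\int_0^te^{-(t-s)\cL}(\vartheta e_3,0)\,ds .
\end{equation}
By Lemma \ref{l:semi}, $[P_jW^1]_4\le C2^{-j}D^{1/2}g$. So on each interval $[0,\tau]$ of existence
$$\|W\|_*\le CD^{1/2}g+CD\sqrt n\,\|W\|_*^2 .$$
The left-hand side is continuous in $\tau$ and vanishes at $\tau=0$, which gives the first bound. By \eqref{e:star} and \eqref{e:avg}, $\|w\|_4\le C_*$. Then \eqref{e:ensU} gives $\ddt a(W)\le C_*(1+a(W))$, so $W$ is global. The energy equality gives $\int_t^{t+1}a(W)\le C_*$, and the uniform Gronwall lemma gives the second bound.
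\end{proof}

\subsection{Convergence to the comparison flow.}

\begin{lemma}\label{l:wide}
There is an absolute $\delta_3>0$ such that the problem is eventually regular if $gD^{3/2}\sqrt{\log(2+A)}\le\delta_3$.
\end{lemma}

\begin{proof}
Given a Leray--Hopf solution, let $W$ be the field of Lemma \ref{l:ref} with $\vartheta=T^\flat$, and let $E=U-W$. By Lemma \ref{l:rel},
$$\frac12\ddt\|E\|^2+a(E)\le g(T-T^\flat,z_3)+(z\cdot\nabla E,W).$$
Apply the H\"older and Sobolev inequalities in each cube $Q_y$ and integrate in $y$ as in \eqref{e:avg}. With \eqref{e:coer} and \eqref{e:star} this gives
$$|(z\cdot\nabla E,W)|\le C[W]_4\|\nabla z\|\|\nabla E\|\le CD\sqrt n\,g\,a(E)\le\tfrac14a(E)$$
for small $\delta_3$. Hence $\ddt\|E\|^2+a(E)\le Cg^2\|T-T^\flat\|^2$. By \eqref{e:coer} and \eqref{e:max}, $\int_t^{t+1}a(E)\to0$ as $t\to\infty$, uniformly for bounded sets of data. Since $a(U)\le2a(W)+2a(E)$ and $a(W)\le C_*$, condition (b) of Lemma \ref{l:crit} holds with $R_*=2C_*+1$.
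\end{proof}

\subsection{The logarithm is attained.} The next result is not used in the proof of Theorem \ref{t:main}.

\begin{proposition}\label{p:sharp}
Let $K=0$, $\ell_1=\ell_2=\ell\ge16$, and let $g^2\log A$ be smaller than a suitable absolute constant. For measurable $\vartheta$ with values in $[0,1]$, let $w$ solve $w_t+Bw+P(w\cdot\nabla w)=gP(\vartheta e_3)$, $w(0)=0$. Then
$$\sup_{t\ge0}\,[w(t)]_4\le C(g+g^2\log A).$$
For some smooth time independent $\vartheta$ with values in $[0,1]$,
$$\liminf_{t\to\infty}\,[w(t)]_4\ge c\,g^2\log A-Cg .$$
\end{proposition}

\begin{proof}
We may take $M=L$, so that $D=2$ and $W=(w,0)$. By \eqref{e:duh} and Lemmas \ref{l:semi}--\ref{l:ref},
$$[W^1]_4\le Cg,\qquad \|W-W^1\|_*\le C\sqrt n\,g^2,\qquad \|W-W^1+\cN(W^1,W^1)\|_*\le Cng^3 .$$
With \eqref{e:star}, the first two bounds give the upper estimate. For time independent $\vartheta$ define $w^1,w^2\in V$ by $Bw^1=P(\vartheta e_3)$ and $Bw^2=-P(w^1\cdot\nabla w^1)$. As $t\to\infty$, $W^1\to(gw^1,0)$ in $\cV$, and $-\cN(W^1,W^1)\to(g^2w^2,0)$ in $L^4$ by Lemma \ref{l:semi} and dominated convergence. So
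$$\liminf_{t\to\infty}\,[w]_4\ge g^2[w^2]_4-Cg-Cn^{3/2}g^3 .$$
It remains to find $\vartheta$ with $[w^2]_4\ge c\log\ell-C$.

\textbf{Step 1.} \emph{A test field.} Center the cell at $x_h=0$. Let $\varsigma(x_h)$ be a cutoff supported in $1<|x_h|<\ell/2$, equal to $1$ for $2\le|x_h|\le\ell/4$, with $|\nabla^j\varsigma|\le C|x_h|^{-j}$ for $j\le3$. Put
$$\mathbf b=(-\partial_2,\partial_1)\big(\varsigma x_2/|x_h|^2\big),\qquad \varphi=x_3(1-x_3)(\mathbf b,0)\in V .$$
Then $|\nabla^j\mathbf b|\le C|x_h|^{-2-j}$ for $j\le2$. For $2\le|x_h|\le\ell/4$ we have $\mathbf b=\nabla_h(x_1/|x_h|^2)$ and $|\mathbf b|=|x_h|^{-2}$. Thus $-\Delta\varphi=(2\mathbf b-x_3(1-x_3)\Delta_h\mathbf b,0)$ differs from the periodic gradient $2\nabla(\varsigma x_1/|x_h|^2)$ by a field whose suprema over the unit lattice cubes have sum at most $C$. Since $w^2$ is orthogonal to gradients,
\begin{equation}\label{e:dual}
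(w^1\cdot\nabla\varphi,w^1)=(w^2,-\Delta\varphi)\le C[w^2]_4 .
\end{equation}

\textbf{Step 2.} \emph{Tilted convection cells.} For $\phi\in C_c^\infty(\{|x_h|<1/2\}\times(0,1))$ let $y^\phi=(\nabla_h\partial_3\phi,-\Delta_h\phi)$. This field is divergence-free, and $-\Delta y^\phi+\nabla\partial_3\Delta\phi=(\Delta^2\phi)e_3$. Fix $\phi=(\partial_1f+x_3f)h$ with nonzero $f=f(x_h)$ and $h=h(x_3)$, where $h$ is supported in $(0,1/2)$, and normalize it so that $|\Delta^2\phi|\le1/2$. The vector $\mathbf r=\int(1-2x_3)\,y^\phi_3\,y^\phi_h\,dx$ is nonzero, since integration by parts gives
$$\mathbf r_1=\int|\nabla\partial_1f|^2dx_h\int(1-2x_3)h^2dx_3>0 .$$
At each $y\in\mathbb Z^2$ with $3\le|y|\le\ell/4-1$ place a copy $\phi_y$ of $\phi$, rotated about the vertical axis so that its vector $\mathbf r$ has the direction of $\mathbf b(y)$. The supports are disjoint. So $\vartheta=\frac12+\sum_y\Delta^2\phi_y$ has values in $[0,1]$, and $w^1$ is the sum of the corresponding copies of $y^\phi$. Therefore
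$$(w^1\cdot\nabla\varphi,w^1)=\sum_y\big(|\mathbf r||y|^{-2}+O(|y|^{-3})\big)\ge c\log\ell-C ,$$
and \eqref{e:dual} completes the proof.
\end{proof}

\section{Existence and invariance of the global attractors}\label{s:attr}

\subsection{Eventual regularity.} The next theorem is part (i) of Theorem \ref{t:main}.

\begin{theorem}\label{t:reg}
If $c_0$ is a large enough absolute constant, then \eqref{e:H} implies eventual regularity.
\end{theorem}

\begin{proof}
If the minimum in \eqref{e:H} is the second term, apply Lemma \ref{l:wide}. Otherwise $\delta\le(1+KM_1)/c_0$, where $M_1=\sqrt{\min\{M,1\}}$. If $KM_1\ge1$, then
$$\delta\Big(1+\frac\kappa{\sqrt M}\Big)\le\frac{2KM_1}{c_0}\cdot\frac2{M_1}\le\frac{4\nu}{c_0},$$
and Lemma \ref{l:large} applies. If $KM_1<1$, then $\delta\le2/c_0$, and there are three cases. For $M\ge\kappa$ we have $\kappa/\sqrt M\le1$ and use Lemma \ref{l:large}. For $L\le M\le\kappa$ we use Lemma \ref{l:small}. For $M\le L$ we have $D=2$ and $\log(2+A)\le2A$, and we use Lemma \ref{l:wide}.
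\end{proof}

\begin{remark}\label{r:narrow}
If $\ell_i<1$, a Leray--Hopf solution is also a Leray--Hopf solution for a multiple of $\ell_i$ lying in $[1,2)$. The rest of the paper uses only eventual regularity. So, after enlarging $c_0$, Theorem \ref{t:main} holds for all periods with $A=\max\{1,\ell_1\}\max\{1,\ell_2\}$.
\end{remark}

\subsection{Construction of the attractor.} Fix all parameters except $K$, assume \eqref{e:H} for $K=K_0$, and let $K$ vary in a compact interval $[K_0,K_1]$. Theorem \ref{t:reg} gives one radius $R$ such that $\|\Psi(t)\|_Z\le R$ for large $t$, for each of these $K$. Let $S^K(t)\Psi_0$ be the set of values at time $t$ of the Leray--Hopf solutions starting from $\Psi_0$. Let $Y^K$ be the set of initial values of global strong solutions with $\|\Psi(t)\|_Z\le R$ for all $t\ge0$. By \eqref{e:ensU}, \eqref{e:enst} and the equations, such solutions satisfy
\begin{equation}\label{e:H2}
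\int_0^t\big(\|\Psi\|_{H^2}^2+\|\Psi_t\|_X^2\big)\le C_*(1+t).
\end{equation}

\begin{lemma}\label{l:Y}
If $K^{(j)}\to K$ in $[K_0,K_1]$ and $\Psi_j\in Y^{K^{(j)}}$, then a subsequence of $\Psi_j$ converges in $X$ to a point of $Y^K$. In particular $Y^K$ is compact in $X$.
\end{lemma}

\begin{proof}
By \eqref{e:H2} and the Aubin--Lions lemma, a subsequence of the corresponding solutions converges, locally in time, weakly in $L^2(H^2)\cap H^1(X)$ and strongly in $C(X)\cap L^2(Z)$. This allows us to pass to the limit in the equations. The limit is a strong solution for the parameter $K$, and it is bounded by $R$ by weak lower semicontinuity of the norm.
\end{proof}

\begin{lemma}\label{l:smooth}
For $K,\widetilde K\in[K_0,K_1]$, $\Psi_0\in Y^K$, $\widetilde\Psi_0\in Y^{\widetilde K}$ and $t>0$, the corresponding strong solutions satisfy
$$\|\Psi(t)-\widetilde\Psi(t)\|_Z\le C_*(t)\big(\|\Psi_0-\widetilde\Psi_0\|_X+|K-\widetilde K|\big).$$
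\end{lemma}

\begin{proof}
Let $\mathcal M_K=\operatorname{diag}(\cL,-\epsilon\Delta)$, $\widehat\Psi=\Psi-\widetilde\Psi$ and $N=(\mathcal M_K\widehat\Psi,\widehat\Psi)$, which is equivalent to $\|\widehat\Psi\|_Z^2$. After projection onto $X$,
$$\widehat\Psi_t+\mathcal M_K\widehat\Psi=(g\widehat\theta e_3,0,\widehat v_3)-v\cdot\nabla\widehat\Psi-\widehat v\cdot\nabla\widetilde\Psi+(\mathcal M_{\widetilde K}-\mathcal M_K)\widetilde\Psi .$$
The operator $\mathcal M_{\widetilde K}-\mathcal M_K$ has norm at most $C_*|K-\widetilde K|$ from $Z$ to $Z'$ and from $Z\cap H^2$ to $X$. Test with $\widehat\Psi$, using $|(\widehat v\cdot\nabla\widetilde\Psi,\widehat\Psi)|\le C_*\|\widehat\Psi\|_X^{1/2}\|\widehat\Psi\|_Z^{3/2}$. Test also with $\mathcal M_K\widehat\Psi$; by the Sobolev and Agmon inequalities both transport terms are bounded in $L^2$ by $C_*\|\widehat\Psi\|_Z^{1/2}\|\widehat\Psi\|_{H^2}^{1/2}$. We obtain
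$$\ddt\|\widehat\Psi\|_X^2+N\le C_*\big(\|\widehat\Psi\|_X^2+|K-\widetilde K|^2\big),\qquad \ddt N\le C_*\big(N+|K-\widetilde K|^2\|\widetilde\Psi\|_{H^2}^2\big).$$
The first inequality bounds $\int_0^tN$. Multiply the second by $t$, integrate, and use \eqref{e:H2}.
\end{proof}

\begin{theorem}\label{t:attr}
Under \eqref{e:H}, the family $S^K(t)$ has an $(X,Z)$-global attractor $\cA^K\subset Y^K$. It is invariant and has finite fractal dimension in $Z$, and solutions starting on it are unique and strong.
\end{theorem}

\begin{proof}
We apply Proposition \ref{p:abs} with $Y=Y^K$. This set contains $0$ and is compact in $X$ by Lemma \ref{l:Y}. Strong solutions are Leray--Hopf solutions: to get \eqref{e:max}, test the equation for $T$ with $T-T^\flat$. So (i) follows from weak-strong uniqueness. Condition (ii) is Theorem \ref{t:reg}, and (iii) is Lemma \ref{l:smooth} with $\widetilde K=K$.
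\end{proof}

This proves part (ii) of Theorem \ref{t:main}. The proof gives the same set $\cA^K$ for any class of Leray--Hopf solutions that contains a solution for each datum, in particular for the class used in \cite{KL}.

\section{Upper semicontinuity of the attractors}\label{s:usc}

\subsection{Convergence in $H^1$.} We keep the setting of the previous subsection.

\begin{theorem}\label{t:usc}
If $K^{(j)}\to K$ in $[K_0,K_1]$, then $\dist_Z(\cA^{K^{(j)}},\cA^K)\to0$.
\end{theorem}

\begin{proof}
Otherwise there are $r>0$ and, along a subsequence, points $\Psi_j\in\cA^{K^{(j)}}$ with $\dist_Z(\Psi_j,\cA^K)\ge r$. Choose $t>0$ with $\dist_Z(S^K(t)Y^K,\cA^K)<r$. By invariance, $\Psi_j=S^{K^{(j)}}(t)\widetilde\Psi_j$ with $\widetilde\Psi_j\in Y^{K^{(j)}}$. By Lemma \ref{l:Y}, a further subsequence of $\widetilde\Psi_j$ converges in $X$ to some $\widetilde\Psi\in Y^K$. By Lemma \ref{l:smooth}, $\Psi_j\to S^K(t)\widetilde\Psi$ in $Z$, a contradiction.
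\end{proof}

\subsection{The Newtonian fluid.} Leray--Hopf solutions of the Newtonian Boussinesq system are those of Definition \ref{d:LH} with $K=0$ and $\omega\equiv0$. The identification of the limit follows \cite[Section 6.3]{KL}.

\begin{theorem}\label{t:newt}
If \eqref{e:H} holds for $K=0$, then $\gamma=0$ on $\cA^0$, and the projection of $\cA^0$ on the variables $(u,\theta)$ is the global attractor of the Newtonian problem. In particular, that problem is eventually regular and has an invariant, finite dimensional attractor, compact and attracting in $H^1$, whenever
$$\Pra\ge2^{3/2}c_0\,\Ra\sqrt{\log(2+A)} .$$
\end{theorem}

\begin{proof}
For $K=0$ strong solutions satisfy $\|\omega(t)\|\le e^{-\pi^2Lt/M}\|\omega(0)\|$. Since $\cA^0$ is bounded and invariant, $\omega=0$ on it. Its projection is therefore compact, invariant and attracting for the Newtonian problem, and it is minimal by invariance. For the last assertion choose $M=L$, so that $D=2$.
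\end{proof}

Since $K_1$ is arbitrary, Theorems \ref{t:usc} and \ref{t:newt} give part (iii) of Theorem \ref{t:main}.

\begin{thebibliography}{99}

\bibitem{BV} A.V. Babin and M.I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, 1992.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Ba} J.M. Ball, \emph{Continuity properties and global attractors of generalized semiflows and the Navier--Stokes equations}, J. Nonlinear Sci. \textbf{7} (1997), 475--502.

\bibitem{vB} L. von Below, \emph{The Stokes and Navier--Stokes equations in layer domains with and without a free surface}, PhD thesis, TU Darmstadt, 2014.

\bibitem{CKLM} M. Caggio, P. Kalita, G. \L{}ukaszewicz and K.A. Mizerski, \emph{Vertical heat transport at infinite Prandtl number for micropolar fluid}, Arch. Mech. \textbf{72} (2020), 525--553.

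\bibitem{dS} L. de Simon, \emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}, Rend. Sem. Mat. Univ. Padova \textbf{34} (1964), 205--223.

\bibitem{Er} A.C. Eringen, \emph{Theory of micropolar fluids}, J. Math. Mech. \textbf{16} (1966), 1--18.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. \textbf{16} (1964), 269--315.

\bibitem{Ga} G.P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Gu} R. Guterres, W. Melo, C. Niche, C. Perusato and P. Zingano, \emph{Strong alignment of micro-rotation and vorticity in 3D micropolar flows}, arXiv:2209.13747.

\bibitem{KLL} P. Kalita, J.A. Langa and G. \L{}ukaszewicz, \emph{Micropolar meets Newtonian. The Rayleigh--B\'enard problem}, Physica D (2019), doi:10.1016/j.physd.2018.12.004.

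\bibitem{KL} P. Kalita and G. \L{}ukaszewicz, \emph{Micropolar meets Newtonian in 3D. The Rayleigh--B\'enard problem for large Prandtl numbers}, arXiv:1902.07765.

\bibitem{Ka1} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

\bibitem{Ka2} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}, in: Seminar on Nonlinear Partial Differential Equations, MSRI Publ. 2, Springer, 1984, 85--98.

\bibitem{LR} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{Lu} G. \L{}ukaszewicz, \emph{Micropolar Fluids. Theory and Applications}, Birkh\"auser, 1999.

\bibitem{MP} J. M\'alek and D. Pra\v{z}\'ak, \emph{Large time behavior via the method of $\ell$-trajectories}, J. Differential Equations \textbf{181} (2002), 243--279.

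\bibitem{MY} Q. Miao and J. Yang, \emph{Global regularity of temperature patches for the 3D non-diffusive Boussinesq system with large Prandtl number}, arXiv:2607.13803.

\bibitem{Se} J. Serrin, \emph{The initial value problem for the Navier--Stokes equations}, in: Nonlinear Problems, Univ. of Wisconsin Press, 1963, 69--98.

\bibitem{SZ} E.D. Siggia and A. Zippelius, \emph{Pattern selection in Rayleigh--B\'enard convection near threshold}, Phys. Rev. Lett. \textbf{47} (1981), 835--838.

\bibitem{Ta} A. Tarasi\'nska, \emph{Global attractor for heat convection problem in a micropolar fluid}, Math. Methods Appl. Sci. \textbf{29} (2006), 1215--1236.

\bibitem{W1} X. Wang, \emph{A note on long time behavior of solutions to the Boussinesq system at large Prandtl number}, Contemp. Math. \textbf{371} (2005), 315--323.

\bibitem{W2} X. Wang, \emph{Asymptotic behavior of the global attractors to the Boussinesq system for Rayleigh--B\'enard convection at large Prandtl number}, Comm. Pure Appl. Math. \textbf{60} (2007), 1293--1318.

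\end{thebibliography}
\end{document}
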